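# Computing spectra of counting queries over description logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a counting conjunctive query over a knowledge base is the set of its answer counts in all models. Manière and Przybyłko showed that over $\mathcal{ALCIF}$ this set is ultimately periodic when the query is connected and mentions no individual. They posed the problem of computing it, and solved cases in which the query is a single atom. We solve the problem for all such queries, and for the larger logic $\mathcal{ALCHIQ}$. The main step shows that every finite count is an integer combination of counts of bounded size. We also show that neither restriction on the query can be dropped: without it, some spectra have no representation with polynomial time membership.

## 1 Introduction

We study the number of answers that a conjunctive query can have in a model of a description logic knowledge base. Since a knowledge base has many models, this number ranges over a subset of $\mathbb N\cup\{\infty\}$, called the *spectrum* of the query. Most work on counting queries asks for bounds that hold in every model [2, 4, 11]. The spectrum determines these bounds. It also determines whether a count is certainly even, or certainly avoids some interval.

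Spectra can have gaps for simple reasons. Suppose an ontology partitions the domain into three classes and requires every $r$-edge to lead to the cyclically next class. Then the number of triples satisfying $r(z_1,z_2)\wedge r(z_2,z_3)\wedge r(z_3,z_1)$ is divisible by three whenever it is finite. Functional roles give further divisibility conditions, because they can force classes to have equal size.

Manière and Przybyłko [14] introduced spectra of counting queries. They observed that over $\mathcal{ALCIF}$ the spectrum of a connected, individual-free query is closed under addition, and so is the union of a finite set and an arithmetic progression. Their Problem 1 asks to compute this representation. Their algorithms concern *cardinality queries*, which count the instances of one concept or role name. They also state that they do not know whether the spectra of arbitrary counting queries can be represented effectively.

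The difficulty in the first problem is the period. One can test whether a given number lies in the spectrum. But such tests alone never establish that all finite counts are even, since the first odd count might be very large. Linear equations over types do not apply directly either: the query may have cycles and existential variables, and a model with finitely many answers may have elements of infinite degree.

We settle both questions; Table 1 lists the results. We prove that the counts below a computable bound already determine the period (Section 4). This gives an algorithm for the whole spectrum, and the exact data complexity for cardinality queries (Section 5). We then show that spectra of unrestricted queries have no effective representation (Section 6).

## 2 Preliminaries

**Basic notions.** We write $[n]$ for $\{1,\dots,n\}$. An *integer combination* of some numbers is a finite sum of integer multiples of them, with negative coefficients allowed. The greatest common divisor of $\emptyset$ and of $\{0\}$ is $0$. Graphs and models may be infinite.

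**Linear algebra and interpolation.** We use the following bound on minimal solutions of homogeneous systems.

**Lemma 1** (Pottier [16]). *Let $\mathbf A$ be an integer matrix with $m$ rows, such that the absolute values in each row sum to at most $a$. Every solution of $\mathbf A\mathbf x=\mathbf 0$ over $\mathbb N$ is a sum of solutions over $\mathbb N$ whose entries sum to at most $(1+a)^m$.*

A rational-valued function $F$ on the subsets of $[\nu]$ has *degree at most $d$* if it is a sum of functions, each depending only on the intersection of the argument with some set of at most $d$ elements.

**Lemma 2.**

1. *If $P$ is a polynomial of degree at most $k$, then $P(0)$ is an integer combination of $P(1),\dots,P(k+1)$.*
2. *If $F$ has degree at most $d$, then $F([\nu])$ is an integer combination of the values $F(J)$ with $|J|\le d$.*
3. *If a nonempty set $S\subseteq[B]$ has greatest common divisor $g$, then every multiple of $g$ that is at least $B^2$ is a sum of elements of $S$.*

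These facts are standard, and are proved in Appendix A.

## 3 Logics, queries, and prior results

A *role* is a role name or its inverse. The *concepts* of $\mathcal{ALCHIQ}$ are built from $\top$ and concept names using $\neg$, $\sqcap$ and $({\ge}\,n\ r.C)$. The last construct holds at the elements with at least $n$ distinct $r$-successors in $C$. The constructs $\forall r.C$ and $({\le}\,n\ r.C)$ are the usual abbreviations.

A *TBox* $\mathcal T$ is a finite set of inclusions between concepts and between roles. An *ABox* $\mathcal A$ is a finite set of facts $A(a)$ and $r(a,b)$ about individuals. A *knowledge base* is a pair $\mathcal K=(\mathcal T,\mathcal A)$, and we identify $\mathcal T$ with $(\mathcal T,\emptyset)$. Distinct individuals denote distinct elements.

The fragment $\mathcal{ALCIF}$ has no role inclusions and limits counting to existence and functionality. Its fragment $\mathcal{ALCF}$ has no inverses. The extension $\mathcal{ALCHOIQ}$ allows the singleton concepts $\{a\}$, called nominals.

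A *counting conjunctive query* (CCQ) is a formula $q(\bar z)=\exists\bar y\,\psi(\bar y,\bar z)$, where $\psi$ is a conjunction of atoms over concept and role names, and $\bar z$ is a nonempty tuple of *counting variables*. A *match* in an interpretation $I$ is an assignment satisfying $\psi$, and an *answer* is the restriction of a match to $\bar z$. We write $\#q(I)\in\mathbb N\cup\{\infty\}$ for the number of answers, and put
$$\mathsf{Sp}(\mathcal K,q)=\{\#q(I)\mid I\models\mathcal K\}.$$
The query is *connected* if its Gaifman graph is connected, and *individual-free* if it mentions no individual. The *cardinality queries* are $A(z)$ and $r(z_1,z_2)$.

In [14], a representation of a spectrum is called *effective* only if it is finite and allows membership to be tested in time polynomial in its size and the size of the tested number. An example is a triple $(S,n_0,\alpha)$ with $S$ finite, standing for $S\cup\{n_0+\alpha n\mid n\in\mathbb N\}$. *Computing the spectrum* means producing such a triple, or reporting that the spectrum is empty.

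Models of a TBox are closed under disjoint union, and the count of a connected, individual-free query is additive over such unions. This gives the following, as in [14, Lemma 2].

**Proposition 3.** *Let $q$ be connected and individual-free, and let $\mathcal K=(\mathcal T,\mathcal A)$. Then*
$$\mathsf{Sp}(\mathcal K,q)+\mathsf{Sp}(\mathcal T,q)\ \subseteq\ \mathsf{Sp}(\mathcal K,q)\ \subseteq\ \mathsf{Sp}(\mathcal T,q).$$
*Moreover, $\infty\in\mathsf{Sp}(\mathcal K,q)$ if and only if $\mathcal K$ is satisfiable and $q$ has an answer in some model of $\mathcal T$.*

Section 5 uses two known decision procedures.

**Theorem 4** (Rudolph and Glimm [18]). *Given an $\mathcal{ALCHOIQ}$ knowledge base and finitely many Boolean conjunctive queries, it is decidable whether some model satisfies none of the queries.*

**Theorem 5** (Lukumbuzya, Ortiz and Šimkus [12]). *Fix an $\mathcal{ALCHOIQ}$ TBox $\mathcal T$ and a set of concept and role names, called closed. The following problem is in $\mathsf{NP}$: given $\mathcal A$, does $(\mathcal T,\mathcal A)$ have a model in which the closed names hold exactly of the tuples listed in $\mathcal A$?*

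| Queries | Computing the spectrum |
|---|---|
| Cardinality | **$\mathsf{FP}^{\mathsf{NP}[\log]}$-complete in data complexity for $\mathcal{ALCHIQ}$, Thm 24** (hardness, and upper bounds for several weaker settings, in [14]) |
| Connected, individual-free | **Computable for $\mathcal{ALCHIQ}$, Thm 22** (a representation was known to exist for $\mathcal{ALCIF}$ [14]) |
| Arbitrary | **No effective representation, already for $\mathcal{ALCF}$, Thm 25** |

*Table 1. Results on spectra. Bold entries are new.*

## 4 Small counts generate all finite counts

Throughout this section, $\mathcal T$ is an $\mathcal{ALCHIQ}$ TBox and $q$ is a connected, individual-free CCQ with $s$ variables, of which $k$ are counting variables. We prove:

**Theorem 6.** *From $\mathcal T$ and $q$ one can compute a number $B$, at most triply exponential in their size, with the following properties.*

1. *Every finite element of $\mathsf{Sp}(\mathcal T,q)$ is an integer combination of elements of $\mathsf{Sp}(\mathcal T,q)$ that are at most $B$.*
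2. *If $\mathcal A$ has $m$ individuals and $\mathsf{Sp}((\mathcal T,\mathcal A),q)$ has a finite element, then it has one that is at most $(B(m+1))^k$.*

The plan is to divide a finite part of a given model into small blocks, any selection of which extends to a model. To each selection we assign a number. This number is an integer combination of small counts when few blocks are selected, and it equals the original count when all are selected. As a function of the selection it has bounded degree, so Lemma 2 applies.

**Types.** Fix a model $I$ of $\mathcal T$ with finitely many answers. For part 2, $I$ is also a model of $\mathcal A$. Names that occur in neither $\mathcal T$ nor $q$ are ignored, since they can always be interpreted as the ABox prescribes. An element of $I$ is *active* if it occurs in an answer.

For each element $x$ and each subconcept $({\ge}\,n\ r.C)$ of $\mathcal T$, let $Y$ be the set of $r$-successors of $x$ in $C$ other than $x$. *Select* $\min(n,|Y|)$ members of $Y$. Number all the elements selected at $x$ by distinct *ports* in $[\Delta]$, where $\Delta$ is the sum of the numbers $n$ over these subconcepts. Elements not selected at $x$ have port $0$ at $x$.

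The *level* of $x$ is the length of a shortest path from an active element to $x$ in which each element is selected at its predecessor. If there is no such path of length below $s$, the level is $s$. Elements of level below $s$ are *near*. There are finitely many near elements.

**Definition 7** (Labels, colors and stars). The *label* of $x\in I$ consists of:

- the concept names, the subconcepts of $\mathcal T$, and the loops $r(x,x)$ that hold at $x$;
- the level of $x$;
- the set of pointed structures with at most $s$ elements that map homomorphically to $(I,x)$, in the vocabulary extended by a unary predicate for the inactive elements.

Suppose $x\ne y$ are related by some role. The *color* of $(x,y)$ consists of the label of $x$ (its *source*), the label of $y$ (its *target*), the set of roles that hold of $(x,y)$, the port of $y$ at $x$, and the port of $x$ at $y$. If this color is $e$, the color of $(y,x)$ is written $\bar e$. The color $e$ is *tight* if the port of $y$ at $x$ is nonzero, and we then write $y=x\cdot e$.

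The *star* of $x$ consists of its label and the set of tight colors of pairs $(x,y)$.

We only use labels, colors and stars that occur in $I$. A tight color $e$ is *two-sided* if $\bar e$ is tight, and *one-sided* otherwise. A color is *rare* if it occurs finitely often in $I$, and *frequent* otherwise. Two facts follow from the definitions:

- **(N1)** Along a tight color, the level increases by at most one.
- **(N2)** The source of a frequent tight color is not near.

**Definition 8** (Colored graphs and partial models). A *colored graph* is a simple graph with a label on each vertex and a color on each ordered pair of adjacent vertices. If $(u,v)$ has color $e$, then $(v,u)$ has color $\bar e$, and the labels of $u$ and $v$ are the source and target of $e$. We call $(u,v)$ an *$e$-edge*. Homomorphisms of colored graphs preserve labels and colored edges.

A *partial model* is a colored graph in which each vertex is assigned a star with the same label, such that the tight edges leaving the vertex have distinct colors, all in its star. The pair $(u,e)$ is a *missing edge* if $e$ is in the star of $u$ but no $e$-edge leaves $u$. A *complete model* is a nonempty partial model with no missing edge.

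A colored graph is read as an interpretation, taking concept names and loops from the labels and the other role facts from the colors. Its vertices are called active or near according to their labels. We write $\mathsf{near}(H)$ for the subgraph of $H$ induced by its near vertices. The model $I$ is itself a complete model.

**Lemma 9.** *Every complete model satisfies $\mathcal T$.*

The proof is an induction on concepts, given in Appendix B.

**Extensions that do not disturb the answers.** For a label $\ell$, let $\mathbb T_\ell$ be the colored tree whose root has label $\ell$, and in which every vertex has exactly one outgoing $e$-edge for each color $e$ whose source is its label. Moving the root to a vertex with label $\ell'$ gives $\mathbb T_{\ell'}$.

A connected colored graph is *tree-like* if it has a homomorphism to some $\mathbb T_\ell$. We write $G^+$ for the result of gluing a copy of $\mathbb T_\ell$, by its root, to every vertex of $G$ with label $\ell$.

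**Definition 10** (Hosts and thin extensions). A *host* is a colored graph $D\supseteq I$ such that:

- every answer in $D$ consists of active vertices;
- every vertex with label $\ell$ is the image of the root under a homomorphism $\mathbb T_\ell\to D$.

A colored graph $G$ is a *thin extension* of an induced subgraph $H$ if the following holds for every connected set $Y$ of at most $s$ vertices outside $H$. At most one vertex of $H$ is adjacent to $Y$, and $Y$ together with that vertex, if there is one, induces a tree-like graph.

**Lemma 11.** *Let $G$ be a thin extension of $H$.*

1. *Let $h$ be a homomorphism from $H$ to a host $D$, and let $W$ be a connected subgraph of $G$ with at most $s$ vertices. Then the restriction of $h$ to $W\cap H$ extends to a homomorphism $W\to D$.*
2. *If $H=I$, then every answer in $G$ consists of active vertices, and every answer in $G$ that lies in $I$ is an answer in $I$.*

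*Proof.* For part 1, consider a component of $W\setminus H$. If $W$ meets $H$, this component has exactly one neighbor $x$ in $W\cap H$. Together with $x$ it maps to some $\mathbb T_\ell$, with $x$ sent to the root. Compose with a homomorphism $\mathbb T_\ell\to D$ that sends the root to $h(x)$. If $W$ does not meet $H$, then $W$ is tree-like, and it maps to $D$ because $D$ contains every label.

For part 2, we claim that if $x\in I$ has label $\ell$, then every subtree of $\mathbb T_\ell$ with at most $s$ vertices that contains the root maps to $(I,x)$. Here the map has to preserve only concept names, roles and inactivity.

We argue by induction on the size of the subtree. For a single vertex, the claim follows from the label. A larger subtree is a union of branches sharing only the root, so it suffices to map each branch. Suppose a branch begins with an $e$-edge, and choose an $e$-edge $(u,v)$ in $I$. By induction, the rest of the branch maps to $(I,v)$, so the branch maps to $(I,u)$. Since $u$ and $x$ have the same label, it also maps to $(I,x)$.

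Now let $W$ be induced by the image of a match in $G$. It is connected because $q$ is. Applying the claim to the components of $W\setminus I$, as in part 1, gives a map $W\to I$ that fixes $W\cap I$ and preserves concept names, roles and inactivity. It takes the given answer to an answer in $I$, and both assertions follow. ∎

To build thin extensions we use a finite group. A word over the colors is *reduced* if it has no factor $e\bar e$. Let $\kappa$ be the number of colors and $\sigma$ the number of stars.

**Lemma 12.** *There are a group $\Gamma$ of order at most $((\kappa+1)^{s+1})!$ and elements $\gamma_e\in\Gamma$, with $\gamma_{\bar e}=\gamma_e^{-1}$, such that no nonempty reduced word of length at most $s+1$ has product $1$.*

This is a standard construction, recalled in Appendix B. In particular, the elements $\gamma_e$ are distinct and differ from $1$.

A colored graph is *graded* if its vertices can be given *grades* $g(u)\in\Gamma$ such that $g(v)=g(u)\gamma_e$ for every $e$-edge $(u,v)$. Gluing on trees preserves this property. So does joining two disjoint graded graphs by one edge, since we may multiply all grades on one side by a constant on the left.

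A connected graded graph with at most $s+1$ vertices is tree-like. Indeed, the color word of each cycle has product $1$, and hence reduces to the empty word. Following colors from a fixed vertex therefore defines a homomorphism to $\mathbb T_\ell$.

**Completing partial models.** A two-sided edge serves a port at each of its ends. For rare colors, this imposes linear equations on the stars.

**Definition 13** (Balanced multiset). A finite multiset of stars is *balanced* if, for every rare two-sided color $e$:

- (Matching) the number of stars containing $e$ equals the number containing $\bar e$;
- (Parity) this number is even if $e=\bar e$.

A finite set of vertices is balanced if its multiset of stars is.

Fix a finite nonempty set $X\subseteq I$ that contains the individuals, the endpoints of all edges of rare color, and all elements whose star occurs finitely often. Then $X$ is balanced and contains every near element.

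Balance is expressed by a homogeneous linear system, with one additional variable for each parity condition. By Lemma 1, we can partition $X$ into balanced *blocks* $X_1,\dots,X_\nu$, each of size at most
$$b=(\sigma+3)^\kappa .$$
A star that occurs outside $X$ contains no rare color, so it is balanced by itself. Thus every star belongs to a balanced multiset of size at most $b$.

**Lemma 14.** *There is a graded complete model $M$ that contains every star and has at most $b\sigma|\Gamma|$ near vertices. For each frequent two-sided color $e$, it has infinitely many $e$-edges starting at grade $1$.*

*Proof.* Form a set $P$ of indices, each carrying a star. For every star, include a balanced multiset of size at most $b$ containing it. For every star that occurs infinitely often in $I$, also include countably infinitely many indices with that star. These last stars are not near and contain no rare color.

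For tight $e$, let $P_e$ be the set of indices whose star contains $e$. If $e$ is two-sided, then $P_e$ and $P_{\bar e}$ have the same size. For rare $e$ this holds by balance, and for frequent $e$ both sets are infinite. Choose bijections $f_e:P_e\to P_{\bar e}$ with $f_{\bar e}=f_e^{-1}$, using the identity when $e=\bar e$. If $e$ is one-sided, let $f_e$ send $P_e$ to any index whose label is the target of $e$.

The vertex set of $M$ is $P\times\Gamma$, and $(p,g)$ has the star of $p$ and grade $g$. For $p\in P_e$, add an $e$-edge from $(p,g)$ to $(f_e(p),g\gamma_e)$, together with its reverse. The grades of the endpoints differ and determine the color, so this is a colored graph. Since $f_{\bar e}=f_e^{-1}$ for two-sided colors, each vertex has exactly the tight edges prescribed by its star. The other properties are immediate. ∎

**Definition 15** (Caps and junctions). For each tight color $e$, we define a colored graph $C_e$, called a *cap*, with a distinguished *root*.

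- If $e$ is one-sided, then $C_e=M$. The root is any vertex whose label is the target of $e$.
- If $e$ is two-sided and frequent, choose distinct $e$-edges $(u_i,v_i)$ of $M$ starting at grade $1$, for $i\ge1$. Replace them by the $e$-edges $(u_i,v_{i+1})$. The root is $v_1$.
- If $e$ is two-sided and rare, take $2s$ copies of $M$. Delete an $e$-edge $(u_i,v_i)$ from the $i$th copy, and add the $e$-edges $(u_i,v_{i+1})$ for $i<2s$. The root is $v_1$, and $u_{2s}$ is called the *tail*.

To *attach* $C_e$ at a vertex $u$, whose label is the source of $e$, is to add a fresh copy of $C_e$ and an $e$-edge from $u$ to its root. A *junction* is an $e$-edge from the tail of a copy of $C_e$ to the tail of another cap, which is a copy of $C_{\bar e}$. Each tail is used in at most one junction.

In the second case, the chosen edges are pairwise disjoint. The vertices $u_i$ and $v_{i+1}$ are not adjacent in $M$, because their grades would force color $e$ and $u_i$ has only one $e$-edge. So this cap is a graded colored graph, and it remains one if the deleted edges are restored. By (N2), it has the same near subgraph as $M$.

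The caps in the other two cases are also graded. In the third case, the root has distance at least $2s-1$ from the tail. Every cap has at most $2sb\sigma|\Gamma|$ near vertices. Hence $b$ vertices, together with caps for all their ports, contribute at most
$$c=b\,(1+2sb\sigma\Delta|\Gamma|)$$
near vertices.

**Lemma 16.**

1. *Attaching caps to a colored graph $H$ and adding junctions gives a thin extension of $H$. It remains thin if we restore the deleted edges in the caps of frequent two-sided colors and then apply $(\cdot)^+$.*
2. *Let $H$ be a nonempty partial model and $U$ a finite balanced set of its vertices. Suppose all missing edges are at vertices of $U$, and no two-sided edge leaves $U$. Then attaching a cap at each missing edge, and adding suitable junctions, gives a complete model.*

We call the model in part 2 a *completion* of $H$.

*Proof.* For part 1, let $Y$ be a connected set of at most $s$ new vertices. If $Y$ lies in a tree glued to $H$, the condition is clear. Otherwise $Y$ lies in one cap, or in two joined caps, together with their trees. It contains at most one root, since the roots of joined caps have distance at least $4s-1$. So at most one edge joins $Y$ to $H$. The graph induced by $Y$ and its neighbor in $H$ is graded, and hence tree-like.

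For part 2, once the caps are attached, only the tails have missing edges. Each two-sided edge inside $U$ uses one occurrence of some $e$ and one of $\bar e$. The missing edges of $H$ therefore satisfy the Matching and Parity conditions, and the tails can be paired by junctions. ∎

**Potential answers.** Whether a tuple is an answer may depend on unboundedly many vertices, because a vertex can have any number of edges that are not tight. We now define a count that depends only on what the tuple reaches through tight edges. The rest of a match is borrowed from a host.

**Definition 17** (Witness). Let $N$ be a finite colored graph of near vertices, and $h$ a homomorphism from $N$ to a host $D$. Let $\bar a$ be a $k$-tuple of active vertices of $N$. A *witness* for $\bar a$ is a connected partial model $W$ with at most $s$ vertices such that:

- $\bar a$ is an answer in $W$;
- the set $W_0$ of vertices reachable from $\bar a$ along tight edges of $W$ induces in $W$ a subgraph of $N$;
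- the restriction of $h$ to $W_0$ extends to a homomorphism $W\to D$.

The vertices of $W\setminus W_0$ are regarded as fresh. We write $\mathsf{pot}(N,D)$ for the number of tuples that have a witness, leaving $h$ implicit.

Put $\beta(n)=(n+(k+1)csn^k)^k$.

**Lemma 18.** *Let $H$ be a complete model with $n$ near vertices, and $h$ a homomorphism from $H$ to a host $D$. Then $\mathsf{pot}(\mathsf{near}(H),D)$ is an integer combination of elements of $\mathsf{Sp}(\mathcal T,q)$ that are at most $\beta(n)$.*

*Proof.* Choose one witness $W$ for each tuple that has one. Add to $H$ a fresh copy of each $W\setminus W_0$, with its internal edges and its edges to $W_0$. By the definition of $W_0$, no edge from $W_0$ to a fresh vertex is tight. The result is therefore a partial model, in which no two-sided edge joins $H$ to a fresh vertex.

For each fresh vertex, add at most $b-1$ isolated vertices, so that the set of all added vertices is balanced. Call the resulting partial model $H'$. The map $h$ extends to $H'\to D$, by using the maps of the witnesses and sending each isolated vertex to a vertex with the same label. Let $H_1$ be a completion of $H'$, and put $Z=H_1\setminus H$. Then $Z$ has at most $csn^k$ near vertices.

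Consider a match in $H_1$, and let $W$ be induced by its image. By Lemmas 16 and 11, $W$ has a homomorphism to $D$ that agrees with $h$ on $W\cap H$. Its answer therefore consists of active vertices.

Suppose this answer lies in $H$. Tight edges starting in $H$ end in $H$, so $W_0\subseteq H$. By (N1), all vertices of $W_0$ are near. Hence $W$ is a witness. Conversely, every tuple with a witness is an answer in $H_1$ by construction. So exactly $\mathsf{pot}(\mathsf{near}(H),D)$ answers of $H_1$ lie in $H$.

For $j\ge1$, let $H_j$ consist of $H$ and $j$ copies of $Z$, each joined to $H$ as $Z$ is. This is a complete model, since no edge from $H$ to $Z$ is tight. It maps homomorphically to $H_1$, so its answers consist of active vertices. Thus $\#q(H_j)\le\beta(n)$ for $j\le k+1$.

Any copy of $Z$ can be folded onto another while fixing everything else. So a tuple is an answer in $H_j$ if and only if it is an answer when we keep only the copies it meets, or one copy if it meets none. It follows that
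$$\#q(H_j)=\sum_{i=0}^k a_i\binom ji\qquad(j\ge1),$$
where the $a_i$ do not depend on $j$, and $a_0=\mathsf{pot}(\mathsf{near}(H),D)$. Lemmas 2(1) and 9 finish the proof. ∎

**The main construction.** For every $x\in X$ and every color $e$ in its star, attach a copy $C_{x,e}$ of $C_e$ to $I$ at $x$. Restore the deleted edges in the caps of frequent two-sided colors, and apply $(\cdot)^+$. Call the result $D$.

For nonempty $J\subseteq[\nu]$, let $U_J=\bigcup_{j\in J}X_j$. We define:

- $H_J$, a completion of the subgraph of $I$ induced by $U_J$, using the caps $C_{x,e}$ with $x\in U_J$ and $x\cdot e\notin U_J$;
- $D_J$, the graph $D$ together with the junctions of $H_J$;
- $N_J$, the graph $\mathsf{near}(H_J)$ with the caps of frequent colors removed.

By Lemmas 16 and 11, both $D$ and $D_J$ are thin extensions of $I$ and are hosts. We have $N_J\subseteq H_J\subseteq D_J$. With respect to this inclusion, put
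$$F(J)=\mathsf{pot}(N_J,D_J).$$
For $J=\emptyset$, take $N_J$ empty and $D_J=D$, so that $F(\emptyset)=0$.

**Lemma 19.** $F([\nu])=\#q(I)$.

*Proof.* No edge of rare color leaves $X$. So $H_{[\nu]}$ has no caps of rare color and no junctions, which gives $N_{[\nu]}=\mathsf{near}(I)$ and $D_{[\nu]}=D$. By (N1), the image of a match in $I$ induces a witness for its answer. Conversely, a tuple with a witness is an answer in $D$, and hence in $I$ by Lemma 11(2). ∎

**Lemma 20.** *$F(J)$ is an integer combination of elements of $\mathsf{Sp}(\mathcal T,q)$ that are at most $\beta((k+1)c|J|)$.*

*Proof.* We may assume $J\ne\emptyset$. Let $E$ be the union of the near subgraphs of the caps of frequent color in $H_J$. By (N2), these caps are attached at vertices that are not near. Hence $\mathsf{near}(H_J)$ is the disjoint union of $N_J$ and $E$, with no edges between them.

For $j\ge1$, let $H^{(j)}$ be the disjoint union of $H_J$ and, for each of these caps, $j-1$ copies of $M$. This is a complete model with at most $jc|J|$ near vertices. It maps homomorphically to $D_J$, because in $D_J$ each cap of frequent color contains all edges of $M$. Each such cap has the same near subgraph as $M$. So $\mathsf{near}(H^{(j)})$ consists of $N_J$ and $j$ disjoint copies of $E$, all mapped to $D_J$ in the same way.

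In a witness for a tuple, $W_0$ meets only those copies of $E$ that the tuple meets. Therefore
$$\mathsf{pot}(\mathsf{near}(H^{(j)}),D_J)=\sum_{i=0}^k a_i\binom ji,$$
where the $a_i$ do not depend on $j$, and $a_0=F(J)$. Apply Lemma 2(1), and then Lemma 18 for $j=1,\dots,k+1$. ∎

**Lemma 21.** *$F$ has degree at most $d=2k(2\Delta+1)^{s-1}$.*

*Proof.* Let $N_J^\circ$ be $N_J$ without its junction edges, and put $F^\circ(J)=\mathsf{pot}(N_J^\circ,D)$.

**The function $F^\circ$ has degree at most $d$.** Let $N^*$ be the subgraph of $D$ induced by the near vertices of $X$ and of the caps $C_{x,e}$ with $e$ rare. It is finite, and every $N_J^\circ$ is an induced subgraph of it.

Whether a vertex of $N^*$ belongs to $N_J^\circ$ depends on at most two blocks. For a vertex of $X$, it depends on its own block. For a vertex of $C_{x,e}$, it depends on the blocks of $x$ and $x\cdot e$; the latter element lies in $X$ because $e$ is rare.

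A tuple $\bar a$ is counted by $F^\circ(J)$ if and only if it has a witness over $(N^*,D)$ with $W_0\subseteq N_J^\circ$. At most $2\Delta$ tight edges leave any vertex of $N^*$. So all possible sets $W_0$ for $\bar a$ lie in one set of at most $k(2\Delta+1)^{s-1}$ vertices. Whether $\bar a$ is counted thus depends on at most $d$ blocks. Summing over the tuples of $N^*$ proves the claim.

**The function $F-F^\circ$ has degree at most $2$.** Every tuple counted by $F^\circ(J)$ is counted by $F(J)$. Suppose $\bar a$ is counted only by $F(J)$. Then the image in $D_J$ of a witness for $\bar a$ uses a junction. Witnesses are connected and have at most $s$ vertices, so all witnesses for $\bar a$ have their images within distance $2s-2$ of that junction.

This neighborhood lies inside the two joined caps and their trees, because their roots are at distance at least $2s-1$ from the tails. Each junction therefore contributes its own set of additional tuples. The size of that set depends only on the pair $\{e,\bar e\}$ of its colors.

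So $F-F^\circ$ is a fixed linear combination of the numbers of junctions for these pairs. The number for $\{e,\bar e\}$ is
$$\tfrac12\,\bigl|\{(x,f)\mid x\in U_J,\ f\in\{e,\bar e\}\text{ is in the star of }x,\ x\cdot f\notin U_J\}\bigr|,$$
which has degree at most $2$. Since $d\ge2$, the lemma follows. ∎

*Proof of Theorem 6.* The numbers of labels, colors and stars have doubly exponential upper bounds that are computable from $\mathcal T$ and $q$ alone. The number $\Delta$ is at most exponential. Let $B$ be the value of $\beta((k+1)cd)$ obtained by using these bounds and the bound on $|\Gamma|$ from Lemma 12. Then $B$ is independent of $I$, at most triply exponential, and at least $c$.

By Lemmas 19, 21 and 2(2), $\#q(I)$ is an integer combination of values $F(J)$ with $|J|\le d$. Lemma 20 now gives part 1.

For part 2, choose a nonempty $J$ with $|J|\le m+1$ such that $U_J$ contains all individuals. Then $H_J$ satisfies $\mathcal T$. It agrees with $I$ on $U_J$, so it also satisfies $\mathcal A$. Since it lies in a host, its answers consist of active vertices, of which it has at most $c(m+1)$. Hence $\#q(H_J)\le(B(m+1))^k$. ∎

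## 5 Spectra of connected, individual-free queries are computable

We can now solve Problem 1 of [14].

**Theorem 22.** *Given an $\mathcal{ALCHIQ}$ knowledge base $\mathcal K=(\mathcal T,\mathcal A)$ and a connected, individual-free CCQ $q$, one can compute $\mathsf{Sp}(\mathcal K,q)$.*

*More precisely, let $B$, $k$ and $m$ be as in Theorem 6, and let $g$ be the greatest common divisor of $\mathsf{Sp}(\mathcal T,q)\cap\{0,\dots,B\}$. Every finite element of $\mathsf{Sp}(\mathcal K,q)$ is a multiple of $g$. If there is a finite element, then $\mathsf{Sp}(\mathcal K,q)$ contains every multiple of $g$ that is at least*
$$\theta=(B(m+1))^k+B^2.$$

Thus the period does not depend on the ABox, and the threshold is polynomial in the size of the ABox. The values below the threshold are tested one at a time.

**Lemma 23.** *Given $\mathcal K$, $q$ and $n\in\mathbb N$, it is decidable whether $n\in\mathsf{Sp}(\mathcal K,q)$.*

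*Proof.* Try all sets $O$ consisting of the individuals of $\mathcal A$ and at most $ns$ new ones. For each $O$, try all choices of $n$ maps from the variables of $q$ to $O$ with distinct restrictions $\bar a_1,\dots,\bar a_n$ to the counting variables.

Add the images of the atoms of $q$ under these maps to the ABox. Using nominals, make the members of $O$ distinct, and define fresh concept names $A_o\equiv\{o\}$ for $o\in O$. Let a fresh name $\mathit{Out}$ denote the complement of $O$. By Theorem 4, we can decide whether some model satisfies none of the queries

- $\exists\bar z\,(q(\bar z)\wedge\mathit{Out}(z_i))$, for $i\in[k]$;
- $\exists\bar z\,(q(\bar z)\wedge\bigwedge_i A_{o_i}(z_i))$, for $\bar o\in O^k\setminus\{\bar a_1,\dots,\bar a_n\}$.

Such a model has exactly the answers $\bar a_1,\dots,\bar a_n$. Conversely, a model with $n$ answers yields a successful choice, by naming the elements of one match for each answer. ∎

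*Proof of Theorem 22.* By Theorem 6(1) and Proposition 3, all finite elements of the spectrum are multiples of $g$. If there is one, then by Theorem 6(2) there is one that is at most $(B(m+1))^k$. Adding elements of $\mathsf{Sp}(\mathcal T,q)$ to it keeps us in $\mathsf{Sp}(\mathcal K,q)$. By Lemma 2(3), this produces every multiple of $g$ from $\theta$ on.

The algorithm computes $B$, and uses Lemma 23 to find $g$ and all elements of the spectrum below $\theta$. It decides membership of $\infty$ by the satisfiability tests of Proposition 3. If $g=0$, or if no finite element is found, the spectrum is a subset of $\{0,\infty\}$ and has been determined. Otherwise it consists of the elements found and the multiples of $g$ from $\theta$ on. ∎

**Consequences for cardinality queries.** For cardinality queries the membership test is in $\mathsf{NP}$, and the polynomial threshold then gives the data complexity.

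**Theorem 24.** *Fix an $\mathcal{ALCHIQ}$ TBox $\mathcal T$ and a concept or role cardinality query $q$. The spectrum $\mathsf{Sp}((\mathcal T,\mathcal A),q)$ can be computed from $\mathcal A$ in polynomial time with logarithmically many calls to an $\mathsf{NP}$ oracle.*

A matching lower bound is proved in [14], for role cardinality queries already over $\mathcal{EL}$.

*Proof.* A number $n$ is in the spectrum if and only if $\mathcal A$ can be extended, using at most $2n$ new individuals, to an ABox that has exactly $n$ facts for the queried name and is satisfiable with $\mathcal T$ when that name is closed. For $n$ in unary, this is in $\mathsf{NP}$ by Theorem 5. By Proposition 3, one oracle call decides membership of $\infty$.

If $\mathsf{Sp}(\mathcal T,q)$ has no positive finite element, it remains only to test $0$. Otherwise fix such an element $a$, which is a constant. Within each residue class modulo $a$, the spectrum is upward closed. By Theorem 22, its least element in the class, if there is one, is below $\theta+a$. A binary search in each of the $a$ classes therefore determines the spectrum with $O(\log\theta)$ calls. ∎

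## 6 Negative results for unrestricted queries

Spectra of arbitrary CCQs need not be ultimately periodic; the squares are an example [14]. This left open whether some other effective representation always exists. We show that none does.

**Theorem 25.** *There are an $\mathcal{ALCF}$ TBox $\mathcal T$ and a CCQ $q$ such that membership in $\mathsf{Sp}(\mathcal T,q)$, for numbers in binary, is not in $\mathsf P$. The query can be chosen to be individual-free, or to be connected with a single individual.*

The proof uses the factorization of one count to fix several counts at once.

**Lemma 26.** *For every relational first-order sentence $\varphi$ with equality, there are an $\mathcal{ALCF}$ TBox $\mathcal T$, an individual-free CCQ $q$ and a number $\epsilon$ such that, for every prime $p$,*
$$p^\epsilon\in\mathsf{Sp}(\mathcal T,q)\iff\varphi\text{ has a model of size }p.$$
*Moreover, $\mathcal T$ is preserved under nonempty induced substructures.*

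*Proof.* Assume that $\varphi$ uses only $\neg$, $\wedge$ and $\exists$. Let its variables be among $x_1,\dots,x_t$, where $t\ge2$ and all relation symbols have arity between $1$ and $t$. Write $[i/j]$ for the map $[t]\to[t]$ that sends $i$ to $j$ and fixes the other numbers.

We use concept names $\mathit{El}$ for elements and $\mathit{Tup}$ for $t$-tuples. There are also names $A_\psi$ for subformulas $\psi$, names $A_R$ for relation symbols $R$, and two names $L,L'$. The roles are $\pi_0,\dots,\pi_t$, a role $r_\tau$ for each $\tau:[t]\to[t]$, and a role $w_\psi$ for each subformula that is an equality or begins with $\exists$.

We say that $A$ *copies* $A'$ along $r$ for the two axioms $A\sqsubseteq\forall r.A'$ and $\neg A\sqsubseteq\forall r.\neg A'$. The TBox states the following.

- Each $\pi_i$ is functional, $L'\equiv\neg L$, and $\mathit{Tup}\sqsubseteq A_\varphi$.
- $A_{\neg\psi}\equiv\neg A_\psi$ and $A_{\psi\wedge\chi}\equiv A_\psi\sqcap A_\chi$.
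- For $\psi=R(x_{i_1},\dots,x_{i_l})$, $A_\psi$ copies $A_R$ along $r_\tau$, where $\tau=(i_1,\dots,i_l,i_l,\dots,i_l)$.
- For $\psi=(x_i=x_j)$, we have $\top\sqsubseteq\forall r_{[i/j]}.A_\psi$ and $A_\psi\sqsubseteq\forall w_\psi.\mathit{Tup}$.
- For $\psi=\exists x_i\,\chi$, we have $A_\chi\sqsubseteq A_\psi$ and $A_\psi\sqsubseteq\forall w_\psi.A_\chi$. Also, $A_\psi$ copies itself along $r_{[i/j]}$, for one fixed $j\ne i$.

All these axioms are universal first-order sentences, so they are preserved under induced substructures.

Write $\mathit{Co}(y,\bar u)$ for $\mathit{Tup}(y)\wedge\bigwedge_{i\in[t]}\pi_i(y,u_i)$. Define
$$q_1(z)=\mathit{El}(z),\qquad q_2(z)=\mathit{Tup}(z),\qquad q_3(\bar z)=\exists y\,\Bigl(\mathit{Co}(y,\bar z)\wedge\bigwedge_{i\in[t]}\mathit{El}(z_i)\Bigr).$$
Let $q_4(z)$ be the conjunction of the following formulas, with all variables except $z$ existentially quantified:

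- $\mathit{Co}(z,\bar u)\wedge\pi_0(z,u_1)$;
- $r_\tau(z,y_\tau)\wedge\mathit{Co}(y_\tau,u_{\tau(1)},\dots,u_{\tau(t)})$, for each $\tau$;
- $w_\psi(z,y_\psi)\wedge\pi_0(y_\psi,u_i)\wedge\pi_1(y_\psi,u_j)$, for each $\psi=(x_i=x_j)$;
- $w_\psi(z,y_\psi)\wedge\mathit{Co}(y_\psi,u_1,\dots,u_{i-1},v_\psi,u_{i+1},\dots,u_t)$, for each $\psi=\exists x_i\,\chi$.

Let $q_0$ be the Boolean query saying that $\mathit{El}$ meets both $L$ and $L'$. Put
$$\mu=2t+1,\qquad\lambda=(\mu+2)t+1,\qquad\epsilon=\lambda+(\mu+2)t.$$
The query $q$ is the conjunction, on disjoint variables, of $q_0$, $q_3$, $q_4$, $\lambda$ copies of $q_1$ and $\mu$ copies of $q_2$. If $q_0$ holds and $q_i$ has $n_i$ answers, then $q$ has $n_1^\lambda n_2^\mu n_3n_4$ answers. If $q_0$ fails, it has none.

**Suppose that some model of $\mathcal T$ has $p^\epsilon$ answers.** Then $n_i=p^{j_i}$ for some $j_i\in\mathbb N$. We have $j_1\ge1$ because $q_0$ holds. We also have $j_4\le j_2$, and $j_3\le j_2$ by functionality.

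Since $\epsilon<2\lambda$, we get $j_1=1$, and so $\mu j_2+j_3+j_4=(\mu+2)t$. As $\mu>2t$, this gives $j_2\le t$, and hence $j_2=j_3=j_4=t$. Thus $\mathit{El}$ has $p$ elements, the roles $\pi_1,\dots,\pi_t$ identify $\mathit{Tup}$ with $\mathit{El}^t$, and every tuple satisfies $q_4$.

Define a structure on $\mathit{El}$ in which $R(a_1,\dots,a_l)$ holds when $A_R$ holds at $(a_1,\dots,a_l,a_l,\dots,a_l)$. We show by induction that $A_\psi$ holds at a tuple $\bar a$ if and only if $\bar a$ satisfies $\psi$. The Boolean and relational cases are immediate.

Let $\psi$ be $x_i=x_j$. If $a_i=a_j$, then $\bar a$ is its own $r_{[i/j]}$-successor, so $A_\psi$ holds. If $A_\psi$ holds, then $y_\psi$ is a tuple. Its successors under $\pi_0$ and $\pi_1$ therefore coincide, and $a_i=a_j$.

Let $\psi$ be $\exists x_i\,\chi$. If $A_\psi$ holds, then $y_\psi$ provides a value for $x_i$. Conversely, suppose that $\bar a'$ satisfies $\chi$ and differs from $\bar a$ at most at position $i$. Then $A_\psi$ holds at $\bar a'$. The two tuples have a common $r_{[i/j]}$-successor, so $A_\psi$ holds at $\bar a$.

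Since $\mathit{Tup}\sqsubseteq A_\varphi$, the structure satisfies $\varphi$.

**Suppose that $\varphi$ has a model of size $p$.** Let $\mathit{El}$ be its domain and $\mathit{Tup}=\mathit{El}^t$. Interpret $\pi_i$, $r_\tau$, $A_R$ and $A_\psi$ on tuples as above, with $\pi_0=\pi_1$. For all $a\ne a'$ in $\mathit{El}$, add an auxiliary element with $\pi_0$-successor $a$ and $\pi_1$-successor $a'$.

For $\psi=(x_i=x_j)$, let $w_\psi$ send $\bar a$ to $(a_i,\dots,a_i)$ if $a_i=a_j$, and otherwise to the auxiliary element for $(a_i,a_j)$. For existential $\psi$, let it send $\bar a$ to a witnessing tuple if there is one, and otherwise to $\bar a$. Give all non-tuples the same concepts $A_\psi$ as some fixed tuple. Let $L$ contain one element of $\mathit{El}$, and let $L'$ be its complement. This is a model of $\mathcal T$ with $p^\epsilon$ answers. ∎

*Proof of Theorem 25.* Let $p_i$ be the $i$th prime. Fix a standard enumeration of Turing machines in which every machine occurs infinitely often. Let $S$ contain $p_i$ if and only if the $i$th machine does not accept the binary expansion of $p_i$ within $p_i$ steps. By diagonalization, $S\notin\mathsf P$. On inputs of length $n$, it is decidable in time $2^{O(n)}$.

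Jones and Selman [9] proved that every set of positive integers accepted in nondeterministic time $2^{O(n)}$ is the set of sizes of the finite models of a relational first-order sentence. Apply Lemma 26 to such a sentence for $S$. A primality test followed by the map $p\mapsto p^\epsilon$ reduces $S$ to $\mathsf{Sp}(\mathcal T,q)$ in polynomial time. This proves the individual-free case.

For the connected case, take a new functional role $f$, a new role $\mathit{link}$, an individual $o$ and a new existential variable $y$. Add to $q$ the atom $f(o,y)$, and the atom $\mathit{link}(y,v)$ for each variable $v$ of $q$.

The new query counts the answers of $q$ in the substructure induced by the $\mathit{link}$-successors of the $f$-successor of $o$. When this substructure is nonempty, it satisfies $\mathcal T$. Every model of $\mathcal T$ arises in this way. The two spectra therefore have the same positive elements. ∎

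## 7 Related work

The closest work is that of Manière and Przybyłko [14], from which we take both problems and the closure of spectra under addition. They also classify the possible shapes of spectra of cardinality queries, which we do not revisit. The semantics of counting queries goes back to [2, 11]. Models in which designated predicates must be finite are studied in [8], and Theorem 6(2) is a result of that kind.

Linear equations that match the two ends of each edge are the standard tool for finite model reasoning with counting [3, 13, 17]. They also underlie the semilinearity of spectra of two-variable logic with counting [1, 10]. Those results count elements of finite models, rather than answers to conjunctive queries. Lemma 14 follows the two-step construction in [1], which builds a multigraph from the equations and then takes copies to remove parallel edges. Setting aside the finitely many elements with rare types is a variant of the cores used there.

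Products with groups having no short relations are a standard way to remove short cycles; see Otto [15]. Cloning and polynomial interpolation are used in the complexity theory of answer counting [5, 6, 7], and we use the same device in Lemmas 18 and 20. Under number restrictions, single elements cannot in general be cloned. The new ingredients that overcome this are the potential answers of Definition 17 and the bounded-degree function on balanced blocks.

## 8 Conclusion

We have shown that spectra of connected, individual-free counting queries over $\mathcal{ALCHIQ}$ are computable, and that either restriction on the query is needed for effective representations to exist. Our bounds on the period and the threshold are elementary. We obtain no bound on the running time for general queries, because Lemma 23 relies on the procedure of [18]. We leave open whether the period alone can be computed in elementary time, and whether the triply exponential bound in Theorem 6 can be lowered.

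## A Proof of Lemma 2

For part 1, the $(k+1)$st finite difference of $P$ vanishes. Hence
$$P(0)=\sum_{j=1}^{k+1}(-1)^{j-1}\binom{k+1}{j}P(j).$$

For part 2, put $\hat F(J)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}F(J')$. By Möbius inversion, $F([\nu])=\sum_J\hat F(J)$. Suppose $|J|>d$. Then each summand of $F$ ignores some element of $J$, and its contributions to $\hat F(J)$ cancel in pairs. So only sets with $|J|\le d$ contribute.

For part 3, fix $a\in S$. Among any $a$ numbers, some nonempty subfamily has sum divisible by $a$. So every multiple of $g$ is congruent modulo $a$ to a sum of fewer than $a$ elements of $S$. Such a sum is below $B^2$, and adding copies of $a$ gives the claim. ∎

## B Proofs of Lemmas 9 and 12

**Lemma 9: complete models satisfy the TBox.** Role inclusions hold because all loops and colors are taken from $I$. We show by induction that a subconcept of $\mathcal T$ holds at a vertex $u$ if and only if it belongs to the label of $u$. The concept inclusions then hold because all labels are taken from $I$.

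Only the case $({\ge}\,n\ r.C)$ needs an argument. Let $x\in I$ have the same star as $u$. The tight edges leaving $u$ and $x$ correspond bijectively, with the same colors, and $u$ and $x$ have the same loops.

Suppose the concept is in the label. By the choice of the selected elements, the tight edges and loops of $x$ supply at least $n$ distinct $r$-successors in $C$. By induction, the same is true of $u$.

Suppose it is not in the label. Then at every element of $I$ with this label, all $r$-successors in $C$ other than the element itself are selected. So every color with this source that contains $r$ and has $C$ in its target is tight. It follows that $u$ has exactly as many $r$-successors in $C$ as $x$, which is fewer than $n$. ∎

**Lemma 12: a group with no short relations.** Let $R$ be the set of reduced words of length at most $s+1$. It has at most $(\kappa+1)^{s+1}$ elements. For each color $e$, consider the partial injection of $R$ that appends $e$ and then reduces, defined whenever the result lies in $R$. The injections for $e$ and $\bar e$ are inverse to each other.

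Extend them to mutually inverse permutations $\gamma_e$ and $\gamma_{\bar e}$ of $R$. When $e=\bar e$, do so by fixing the remaining words. Let $\Gamma$ be the symmetric group of $R$, acting on the right. The product of a reduced word $w\in R$ sends the empty word to $w$. So it differs from $1$ whenever $w$ is nonempty. ∎
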